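\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\rs}{{\rm rs}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Isomorphisms and isometries of Higgs bundle moduli spaces]{Isomorphisms and isometries of Higgs bundle moduli spaces for reductive groups}
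\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the biholomorphisms between moduli spaces of Higgs bundles, for all connected complex reductive groups, all topological types and all compact Riemann surfaces of genus at least $2$. This extends a theorem of Baraglia for $SL_n$ in genus at least $3$. For almost simple groups, every biholomorphism is composed of a flow along the fibres of the Hitchin map, a scaling of the Higgs field and a map induced by isomorphisms of the surfaces and of the groups. For these groups we also find the algebraic, symplectic and quaternionic automorphisms and, with no coprimality assumption, all Riemannian isometries. As a consequence we classify the isomorphisms between moduli spaces of principal bundles, outside rank one in genus $2$.
\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface $\Sigma$ of genus $g\ge 2$ and a complex reductive group $G$ give rise to a moduli space of $G$-Higgs bundles \cite{hit1,hit2,sim}. It is at once a hyper-K\"ahler space and an integrable system. For Langlands dual groups the two integrable systems share a base and have dual generic fibres \cite{dp}. One would like to know how much of $\Sigma$ and $G$ is remembered by the underlying complex space, and what symmetries this space has.\\

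In this paper we find all biholomorphisms between such spaces. Suppose first that $G$ is almost simple. For $\delta\in\pi_1(G^{\rm ad})$ let $\M(\Sigma,G,\delta)$ be the moduli space of semistable $G$-Higgs bundles of type $\delta$, and let $\N(\Sigma,G,\delta)$ be the locus where the Higgs field is zero. When $\delta\notin\pi_1(G)$ these are twisted moduli spaces. For example, $\M(\Sigma,SL_n,d)$ parametrises trace-free Higgs bundles of rank $n$ with a fixed determinant of degree $d$. We write $h:\M\to\A$ for the Hitchin map and $\Omega$ for the holomorphic symplectic form. There are three evident sources of isomorphisms.\\

{\bf 1. Scalings.} For $t\in\C^*$ we have $m_t(E,\Phi)=(E,t\Phi)$.\\

{\bf 2. Geometric isomorphisms.} Isomorphisms $\sigma:\Sigma\to\Sigma'$ and $\rho:G\to G'$ with $\rho(\delta)=\delta'$ induce an isomorphism $\M(\Sigma,G,\delta)\to\M(\Sigma',G',\delta')$, well defined up to twisting by $H^1(\Sigma,Z(G))$. We call all these maps {\em geometric}. The geometric automorphisms of $\M$ form a finite group $Geom(\M)$.\\

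{\bf 3. Vertical flows.} A holomorphic $1$-form $\mu$ on $\A$ defines a vector field $X_\mu$ by $i_{X_\mu}\Omega=h^*\mu$. The time one flows $e^{X_\mu}$ form an abelian group $Vert_0(\M)$, introduced by Baraglia \cite{bar}.\\

Our starting point is the following result.

\begin{theorem}[Baraglia \cite{bar}]
If $G=SL_n$ and $g\ge3$, then $Aut(\M)=(\C^*\times Aut(\N))\ltimes Vert_0(\M)$.
\end{theorem}

Its proof uses spectral curves and the description of $Aut(\N)$ due to Kouvidakis--Pantev \cite{kp} and Hwang--Ramanan \cite{hr}. The formula cannot persist in genus $2$, where $\N(\Sigma,SL_2,0)=\PP^3$ \cite{nr}. For other groups, work has concentrated on $\N$. After the symplectic case \cite{bgm2}, Fringuelli \cite{fri} computed $Aut(\N)$ for almost simple $G$, untwisted types and $g\ge4$. Torelli theorems, which recover the curve, are proved in \cite{bigo} for Higgs bundles of coprime rank and degree and in \cite{bh,fri,ggl} for moduli of bundles. Biholomorphisms between $GL_n$-Higgs moduli spaces of different degrees are considered by Shen and Zhang \cite{sz}. We make no use of any classification of $Aut(\N)$, and obtain one as a corollary.

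Call $(\Sigma,G)$ {\em exceptional} if $g=2$ and $G$ has rank one. In that case $\iota$ denotes the hyperelliptic involution.

\begin{theorem}\label{thmsimple}
Let $G,G'$ be almost simple and let $\Sigma,\Sigma'$ have genus at least $2$. Every biholomorphism from $\M=\M(\Sigma,G,\delta)$ to $\M(\Sigma',G',\delta')$ is uniquely of the form $\theta\circ m_t\circ e^{X_\mu}$ with $\theta$ geometric. Thus $\M$ determines $\Sigma$ and $(G,\delta)$ up to isomorphism, and
\begin{equation*}
Aut(\M)=\left(\C^*\times Geom(\M)\right)\ltimes Vert_0(\M).
\end{equation*}
If $Out(G)_\delta$ denotes the stabiliser of $\delta$, there is an exact sequence
\begin{equation}\label{equgeom}
1\to H^1(\Sigma,Z(G))\to Geom(\M)\to Aut(\Sigma)\times Out(G)_\delta\to1,
\end{equation}
in which $Aut(\Sigma)$ is to be replaced by $Aut(\Sigma)/\langle\iota\rangle$ when $(\Sigma,G)$ is exceptional and $\delta=0$.
\end{theorem}

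For a connected reductive group, each component of the moduli space has the form
\begin{equation}\label{equgeneral}
\M=\wt\M/\Gamma,\qquad \wt\M=T^*B\times\M_1\times\dots\times\M_k.
\end{equation}
Here $B$ is an abelian variety, $\M_i=\M(\Sigma_i,G_i,\delta_i)$ with $G_i$ simply connected and almost simple, and $\Gamma$ is a finite subgroup of $B\times\prod_iH^1(\Sigma_i,Z(G_i))$ with $\Gamma\cap B=0$. We allow arbitrary data of this kind, with curves $\Sigma_i$ of genus at least $2$. Writing $T^*B=V\times B$, the Hitchin base is $\A=V\times\prod_i\A_i$. An isomorphism $\M\to\M'$ is {\em geometric} if it descends from the product of the cotangent lift of an isomorphism $B\to B'$ with geometric isomorphisms $\M_i\to\M'_{\tau(i)}$, for some bijection $\tau$. One further class of maps now appears.\\

{\bf 4. Rescalings.} Let $f:\A\to V$ and $u_i:\A\to\C$ be holomorphic maps such that $a\mapsto(f(a),(m_{e^{u_i(a)}}a_i)_i)$ is a bijection of $\A$. On the fibre over $a$, put
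\begin{equation*}
R(v,\beta,(x_i)_i)=\left(f(a),\beta,(m_{e^{u_i(a)}}x_i)_i\right),\qquad v\in V,\ \beta\in B,\ x_i\in\M_i.
\end{equation*}
This defines an automorphism $R$ of $\M$. For instance, one factor may be scaled by a nowhere vanishing function on another.\\

Call an open subset of the smooth locus of a normal variety {\em big} if its complement is an analytic subset of codimension at least $2$. Our main theorem applies to maps between such sets, and in particular to all biholomorphisms $\M\to\M'$.

\begin{theorem}\label{thmmain}
Let $\M,\M'$ be as in {\rm(\ref{equgeneral})} and let $\phi:U\to U'$ be a biholomorphism between big open subsets. If $\M$ has an exceptional factor with $\delta_i=0$, assume that $U$ contains the regularly stable locus $\M^\rs$. Then $\phi=\theta\circ R\circ e^{X_\mu}$, where $\theta$ is geometric, $R$ is a rescaling and $\mu$ is a holomorphic $1$-form on $\A$.
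\end{theorem}

\begin{corollary}\label{corbundles}
Let $G,G'$ be almost simple, with $(\Sigma,G)$ not exceptional. Every isomorphism $\N(\Sigma,G,\delta)\to\N(\Sigma',G',\delta')$ is the restriction of a unique geometric isomorphism.
\end{corollary}

This extends Fringuelli's theorem to genus $2$ and $3$ and to the twisted types, which are among the problems raised in \cite{fri}.

The remaining results concern almost simple groups only. The locus $\M^\rs$ carries a hyper-K\"ahler metric $g_\M$, normalised by the Killing form, with complex structures $I,J,IJ$, where $I$ is the one used so far. An automorphism is said to preserve $g_\M$ or $J$ if it maps $\M^\rs$ onto itself and does so there. Let $Ham(\M)$ be the group of flows $e^{X_\mu}$ with $\mu$ exact.

\begin{theorem}\label{thmsub}
Let $G$ be almost simple and $g\ge2$. Inside $Aut(\M)$:
\begin{enumerate}
\item the algebraic automorphisms form $\C^*\times Geom(\M)$;
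\item those preserving $\Omega$ form $Geom(\M)\ltimes Ham(\M)$;
\item those preserving $g_\M$ form $U(1)\times Geom(\M)$;
\item those preserving $J$ form $Geom(\M)$, and so are hyper-K\"ahler.
\end{enumerate}
\end{theorem}

Part (4) differs from the corresponding statement in \cite{bar}; see Remark \ref{remquat}. The next theorem was proved in \cite{bar} for $SL_n$, $g\ge3$ and degree coprime to $n$.

\begin{theorem}\label{thmisom}
Let $G$ be almost simple, $g\ge 2$ and $\delta$ arbitrary. Then $\M$ has an anti-holomorphic automorphism if and only if $\Sigma$ has one. The isometry group of $\M^\rs$ contains $U(1)\times Geom(\M)$, with index $2$ if $\Sigma$ has such an automorphism and with index $1$ otherwise. Moreover the Riemannian manifold $\M^\rs$ determines $(G,\delta)$, and determines $\Sigma$ up to complex conjugation.
\end{theorem}

The paper is arranged as follows. Section \ref{sechiggs} collects known facts. In Section \ref{secperiods} we show that the generic fibres of the period map of the Hitchin system are, locally, the $\C^*$-orbits, and we study its monodromy. Section \ref{secvf} treats vector fields, along the lines of \cite{bar}. In Section \ref{secrigid} we recover the curve and the root system from the family of Prym varieties and find the rational sections of this family. Studying automorphisms through the Prym family is an idea of \cite{kp}, and recovering the curve by projective duality in the top degree part of $\A$ is an idea found in \cite{bgm1,fri}. We apply duality to every translate of that subspace, and then use the finiteness of the Lyashko--Looijenga map. Section \ref{secproof} proves Theorems \ref{thmsimple} and \ref{thmmain} and Corollary \ref{corbundles}. Sections \ref{secsub} and \ref{secisom} prove Theorems \ref{thmsub} and \ref{thmisom}.

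\section{Higgs bundles and cameral curves}\label{sechiggs}

\subsection{The moduli spaces}

Let $G$ be simply connected and almost simple, with maximal torus $T$ and centre $Z=\pi_1(G/Z)$. Fix a smooth $G/Z$-bundle $E$ of type $\delta\in Z$. The space $\M=\M(\Sigma,G,\delta)$ consists of polystable pairs, formed by a holomorphic structure on $E$ and a Higgs field $\Phi\in H^0(\Sigma,ad(E)\otimes K)$, modulo the sections of $E\times_{Ad}G$. We call such a space {\em basic}. Algebraically it is a moduli space of Higgs bundles for $\wh G=(G\times T)/Z$, with Higgs field in $ad(E)\otimes K$ and with the associated $T/Z$-bundle, the {\em determinant}, fixed. The group of components of the full gauge group of $E$ is $H^1(\Sigma,Z)$, and it acts on $\M$. For $Z_0\subseteq Z$ we have $\M(\Sigma,G/Z_0,\delta)=\M/H^1(\Sigma,Z_0)$. Geometric isomorphisms are induced by bundle isomorphisms $E\to E'$ compatible with $\sigma$ and $\rho$. They commute with $m_t$ and preserve the hyper-K\"ahler structure.

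We use the following facts \cite{hit1,hit2,hit3,fal,sim}.

\begin{itemize}
\item[(M1)] $\M$ is a normal irreducible quasi-projective variety of dimension $2n$, where $n=(g-1)\dim G=\dim\A$. The map $h$ is proper and surjective with connected fibres. Hence holomorphic functions on a big open subset are pulled back from $\A$.
\item[(M2)] The locus $\M^\rs$ of stable Higgs bundles with only central automorphisms is big and hyper-K\"ahler. We have $\Omega=\omega_J+i\omega_{IJ}$ and $m_t^*\Omega=t\Omega$. The circle $U(1)$ acts by isometries and is Hamiltonian for $\omega_I$.
\item[(M3)] If $\delta=0$, then $h$ has a section with values in $\M^\rs$, the Hitchin section.
\item[(M4)] Outside the exceptional case, the holomorphic structures on $E$ which are not stable, or have a non-trivial automorphism, have codimension at least $2$. Moreover $T^*\N^\rs$ is big in $\M$ \cite[Theorem II.6]{fal}. This last assertion is needed only for Corollary \ref{corbundles}.
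\end{itemize}

Let $\xi$ and $\xi^\A$ be the generators of the $\C^*$-actions on $\M$ and $\A$. Note that the exceptional case is characterised by $n=3$.

\subsection{Cameral curves}\label{seccam}

Let $\ft$, $W$ and $\Lambda$ be the Cartan subalgebra, Weyl group and coroot lattice. Let $p=(p_1,\dots,p_r):\ft\to\fc=\ft/W$ be given by basic invariants, of degrees $2=d_1<d_2\le\dots\le d_r=\kappa$. The Coxeter number $\kappa$ occurs only once. We write points of $\fc$ as $(b,y)$, where $y$ is the coordinate of degree $\kappa$. The entries of the matrix $Q=(\langle dp_i,dp_j\rangle)$ have degrees $d_i+d_j-2<2\kappa$, so they are affine in $y$. Its determinant is a multiple of the reduced equation $D$ of the branch locus of $p$, and $D$ can be taken monic of degree $r$ in $y$ \cite{sai}. So $\partial_yQ$ is invertible, and $Q(0,y)=y\eta$ for an invertible constant matrix $\eta$. The map
\begin{equation}\label{equll}
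\ell:\fc\to\C^r,\qquad (b,y)\mapsto\text{the coefficients of the polynomial }D(b,y+\,\cdot\,)
\end{equation}
is finite. This is the finiteness of the Lyashko--Looijenga map; see \cite{loo} and, for all types, \cite[Theorem 5.3]{bes}.

Points of $\A=\bigoplus_iH^0(\Sigma,K^{d_i})$ are likewise written $a=(b,u)$, with $u\in H^0(\Sigma,K^\kappa)$. The line bundle $K^\kappa$ is very ample outside the exceptional case. Let $\A^\reg$ be the set where $D(a)$ has simple zeros and put $\M^\reg=h^{-1}(\A^\reg)$. For $a\in\A^\reg$, the {\em cameral curve} $S_a=p^{-1}(a(\Sigma))\subset\ft\otimes K$ is a smooth connected $W$-cover $\pi:S_a\to\Sigma$. The non-trivial stabilisers are generated by reflections $s_\alpha$, and every reflection has fixed points.

We recall the description of the fibres \cite{fal,dg,ngo,dp}. Let $\wh\Lambda$ be the cocharacter lattice of $\wh G$, and put
\begin{equation*}
P_a=H^1\big(\Sigma,(\pi_*(\Lambda\otimes\mathcal O^*))^W\big),\qquad \wh P_a=H^1\big(\Sigma,(\pi_*(\wh\Lambda\otimes\mathcal O^*))^W\big).
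\end{equation*}
The coroots are primitive in $\Lambda$ and $\wh\Lambda$, so these sheaves are the sheaves of regular centralisers. The $\wh G$-Higgs bundles over $a$, with arbitrary determinant, form a $\wh P_a$-torsor. The group $P_a$ is an abelian variety of dimension $n$, and $h^{-1}(a)$ is a $P_a$-torsor, Lagrangian in $\M^\rs$, along which $h$ is a submersion. These actions are algebraic in $a$, are compatible with scalings and geometric isomorphisms, and extend the twisting by central torsors.

\begin{lemma}\label{lemprym}
Let $a\in\A^\reg$.
\begin{enumerate}
\item The maps $\wh P_a\to\wh\Lambda\otimes Pic(S_a)$ and $P_a\to\Lambda\otimes Pic(S_a)$ are injective. So $P_a$ is the identity component of $(\Lambda\otimes Jac(S_a))^W$.
\item The map $\pi^*:Pic(\Sigma)\to Pic(S_a)$ is injective. Every $W$-invariant element of $\wh\Lambda\otimes\pi^*Pic(\Sigma)$ is the pullback of a torsor under the centre of $\wh G$.
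\end{enumerate}
\end{lemma}
\begin{proof}
(1) A torsor is the sheaf of invariant sections of a $W$-equivariant torus bundle on $S_a$. If this bundle is trivial, its equivariant structure is a cocycle $f$ on $W$ with values in the torus. There is an invariant section near a fixed point of $s_\alpha$, so $f(s_\alpha)=\alpha^\vee(c_\alpha)$ for some $c_\alpha\in\C^*$. Choose $\tau$ in the torus with $\alpha(\tau)=c_\alpha$ for all simple $\alpha$. Then $f$ agrees with the coboundary of $\tau$ on generators, so the torsor is trivial. The last claim follows by comparing Lie algebras.

(2) The stabilisers generate $W$, so $\pi$ factors through no non-trivial unramified cover, and $\pi^*$ is injective. If $L\in\wh\Lambda\otimes Pic(\Sigma)$ is invariant, then $\alpha^\vee\otimes\alpha(L)=0$ for all $\alpha$. As $\alpha^\vee$ is primitive, $\alpha(L)$ is trivial, and $L$ reduces to the centre.
\end{proof}

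In particular $H^1(\Sigma,Z)$ embeds in $P_a$. We denote by $\HH$ the polarised variation of Hodge structure on $\A^\reg$ with fibres
\begin{equation*}
\HH_a=H_1(P_a,\Q)=(\Lambda\otimes H_1(S_a,\Q))^W.
\end{equation*}

\subsection{Reductive groups}

A connected reductive group is $(T_0\times\prod_iG_i)/F$, where $T_0$ is its connected centre, the $G_i$ are simply connected and almost simple, and $F$ is finite and central. The components of its moduli space are the spaces (\ref{equgeneral}) with $B=X_*(T_0)\otimes Jac(\Sigma)$ and $\Gamma=H^1(\Sigma,F)$.

For any space (\ref{equgeneral}) we put $\A^\reg=V\times\prod_i\A_i^\reg$ and let $\C^*$ act on $V$ with weight $1$. The regular fibres of $\wt\M$ and $\M$ are torsors under $P=B\times\prod_iP_i$ and $P/\Gamma$. Since $\Gamma$ acts faithfully and symplectically, it acts freely outside codimension $2$. By purity, $\wt\M\to\M$ is unramified over $\M^\sm$. We let $\M^\rs$ be the image of the part of $T^*B\times\prod_i\M_i^\rs$ on which $\Gamma$ acts freely. It is big.

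\begin{lemma}\label{lemcover}
A homomorphism from $\pi_1(\A^\reg)$ to an abelian group is trivial if the corresponding covering of $\wt\M^\reg$ extends over a big open subset of $\wt\M$.
\end{lemma}
\begin{proof}
The covering extends over $\wt\M^\sm$. Restricting to one factor at a time, we may suppose $\wt\M=\M$ basic. If $\delta=0$, pull back by the Hitchin section and use $\pi_1(\A)=1$. If $\delta\neq0$, it suffices to see that $\M^\sm$ is simply connected, since $h$ has connected fibres. As $T^*\N^\rs$ is Zariski open in $\M^\sm$, it is enough to show that $\N^\rs$ is simply connected. Outside the exceptional case, (M4) shows that $\N^\rs$ is a free quotient of a simply connected space by a connected gauge group. In the exceptional case $\N^\rs$ is a smooth intersection of two quadrics in $\PP^5$ \cite{nr}.
\end{proof}

\section{Periods of the Hitchin system}\label{secperiods}

In this section $\M$ is basic.

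\subsection{The infinitesimal Torelli theorem}

Let $z$ be a local coordinate on $\Sigma$ and let $\lambda$ be the tautological $\ft$-valued $1$-form on $S_a$. Differentiating $p(\lambda)=a$ at fixed $z$ in the direction $v\in\A$ gives the form $\omega_v=(dp)^{-1}(v(z))\,dz$. It is holomorphic on $S_a$, because the simple pole of $(dp)^{-1}$ at a ramification point is cancelled by $dz$. The map $v\mapsto\omega_v$ is injective, so by dimension it is an isomorphism onto $H^0(S_a,\ft\otimes K_{S_a})^W$. Use the Killing form to identify the dual of $\HH_a\otimes\C$ with $H^1(S_a,\ft)^W$. For the Gauss--Manin connection we then have $\nabla_v[\lambda]=[\omega_v]$.

The derivative of the period map is the form $\Theta(u,v,w)=\int_{S_a}\langle\nabla_u[\omega_v]\wedge\omega_w\rangle$. By Griffiths' formula it is obtained by pairing the Kodaira--Spencer class of $u$ with the quadratic differential $\langle\omega_v,\omega_w\rangle=v^tQ(a)^{-1}w\,dz^2$. The branch points $z_j$ move with velocities $\dot z_j(u)=-dD(u)/\partial_zD(a)$, and this class is represented by the lifts of $\dot z_j(u)\partial_z$ to punctured discs around the ramification points. So, up to a non-zero constant,
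\begin{equation}\label{equcubic}
\Theta(u,v,w)=\sum_j\dot z_j(u)\,{\rm Res}_{z_j}\big(v^tQ(a)^{-1}w\,dz\big).
\end{equation}
This is a form of the Balduzzi--Pantev formula for the Donagi--Markman cubic \cite{bal}. At a smooth point of $\{D=0\}$ the kernel of $Q$ is spanned by $dD$, so the adjugate of $Q$ is a multiple of $dD\otimes dD$. Hence $\Theta$ is symmetric. Also $\Theta(\xi^\A,\cdot,\cdot)=0$, as scaling does not move the branch points.

\begin{proposition}\label{proptorelli}
At a general point of $\A^\reg$, the kernel of the derivative of the period map of $\HH$ is spanned by $\xi^\A$.
\end{proposition}
\begin{proof}
It suffices to find one point where the kernel has dimension at most $1$. In the exceptional case, $\A$ is the space of quadratic polynomials in the coordinate $\zeta$ on $\Sigma/\iota=\PP^1$. If $a$ has roots $\zeta_1,\zeta_2$, then (\ref{equcubic}) reads $\Theta=\sum_{j=1}^2c_j\,(uvw)(\zeta_j)$ with $c_j\neq0$. Its kernel is $\C a$.

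In the other cases, choose $q\in H^0(K^\kappa)$ with simple zeros, and $b$ such that $D(b(x),\cdot)$ has distinct roots at each zero $x$ of $q$. Put $a_\epsilon=(m_\epsilon b,q)$. Near $x$ let $y_1(z),\dots,y_r(z)$ be these roots. The branch points of $a_\epsilon$ near $x$ are the solutions $z_j=x+O(\epsilon^\kappa)$ of $q=\epsilon^\kappa y_j$, so $a_\epsilon\in\A^\reg$ for small $\epsilon\ne0$. For $u\in H^0(K^\kappa)$ we have
\begin{equation*}
\dot z_j(u)=-u(x)/q'(x)+O(\epsilon^\kappa).
\end{equation*}
Expand $Q^{-1}=\sum_jR_j(b)/(y-y_j(b))$ in partial fractions. The $(k,l)$ entry of $R_j$ is homogeneous of degree $\kappa+2-d_k-d_l\ge2-\kappa$. Each residue in (\ref{equcubic}) is therefore $O(\epsilon^{2-\kappa})$, and replacing $\dot z_j(u)$ by $-u(x)/q'(x)$ causes an error $O(\epsilon^2)$. The sum of the residues near $x$ is an integral over a fixed circle, on which $Q(a_\epsilon)\to q\eta$. Hence
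\begin{equation}\label{equlimit}
\lim_{\epsilon\to0}\Theta_{a_\epsilon}(u,v,w)=-\sum_{q(x)=0}\frac{u(x)\,v(x)^t\eta^{-1}w(x)}{q'(x)^2}\qquad(u\in H^0(K^\kappa)).
\end{equation}
Suppose this vanishes for a given $v$ and all $u,w$. Since $\deg K^\kappa\ge2g+1$ and $\deg K^{d_k}\ge2g$, Mumford's theorem \cite[Theorem 6]{mum} says that $H^0(K^\kappa)\otimes H^0(K^{d_k})\to H^0(K^{\kappa+d_k})$ is onto. Sections of $K^{\kappa+d_k}$ take arbitrary values at the zeros of $q$, because $H^1(K^{d_k})=0$. So every component of $\eta^{-1}v$, and hence of $v$, vanishes at all zeros of $q$. Comparing degrees gives $v\in\C\,(0,q)$. By semicontinuity and symmetry, the kernel of $\Theta_{a_\epsilon}$ has dimension at most $1$ for small $\epsilon\ne 0$.
\end{proof}

\begin{corollary}\label{corirred}
Over any connected open subset of $\A^\reg$, the variation $\HH$ is irreducible and non-constant.
\end{corollary}
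\begin{proof}
It is non-constant because $n>1$. Suppose it is reducible. Then its dual is an orthogonal sum of two non-zero subvariations. Write $[\lambda]=\lambda_1+\lambda_2$ accordingly, and define vector fields $\xi_j$ by $[\omega_{\xi_j}]=\lambda_j$. The map $u\mapsto\nabla_u\lambda_j$ is the projection of $u\mapsto[\omega_u]$, so its image is the $(1,0)$-part of the $j$th summand. It follows that $\lambda_j\not\equiv0$ and $\Theta(\cdot,\xi_j,\cdot)=0$. The fields $\xi_1,\xi_2$ are generically independent, contradicting Proposition \ref{proptorelli}.
\end{proof}

\subsection{Vanishing cycles}\label{secvan}

Outside the exceptional case, let $b$ be general and consider the affine space $\A_b=\{b\}\times H^0(K^\kappa)$ and the reduced curve
\begin{equation*}
C_b=\{(x,y)\in K^\kappa\ |\ D(b(x),y)=0\}.
\end{equation*}
The sections $\C y\oplus H^0(K^\kappa)$ embed the total space of $K^\kappa$ in a projective space, as the cone over $\Sigma$ minus its vertex. The graphs $y=u(x)$ are the hyperplane sections missing the vertex, so $\A_b$ is an affine chart of the dual space. A point $(b,u)$ is regular exactly when the graph of $u$ meets $C_b$ transversally at smooth points. Thus $\A_b\setminus\A^\reg$ is the union of the dual hypersurfaces $C^\vee$ of the components $C$ of $C_b$, together with one hyperplane for each singular point of $C_b$. Each $C$ dominates $\Sigma$, so it is not a line. By biduality the $C^\vee$ are distinct and none is a hyperplane.

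In the exceptional case write $\Sigma$ as $y^2=f_6(\zeta)$. Then $\A\setminus\A^\reg$ is the union of the quadric cone of squares and six tangent planes, given by vanishing at a root of $f_6$.

By a {\em transvection} we mean a unipotent map $\tau$ with $\tau-1$ of rank one.

\begin{lemma}\label{lemvan}
\begin{enumerate}
\item For every $a\in\A^\reg$ and root $\alpha$, there are $c,c'\in H_1(S_a,\Z)$, killed by $\pi_*$ and negated by $s_\alpha$, with $c\cdot c'=1$ and $c\cdot wc'=0$ for $w\notin\{1,s_\alpha\}$.
\item The local monodromy of $\HH$ around each $C^\vee$ is a transvection. In the exceptional case the same holds for the seven components of $\A\setminus\A^\reg$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first the exceptional case. For (1), take the homology of the preimage of a disc containing exactly three branch points. For (2), note that $P_a$ is isogenous to the Jacobian of $y^2=f_6(\zeta)a(\zeta)$. Along each of the seven components this curve acquires one non-separating node.

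In the other cases, a component $C$ is given near a general point by $y=f(z)$, and $D$ is smooth there. As $h^0(K^\kappa)\ge4$, sections of $K^\kappa$ have arbitrary $3$-jets at a general point. So we can choose $u$ such that $u-f$ has a triple zero, and perturb it so that $u-f$ has exactly one double and one simple zero in a small disc $\Delta$. We may take $u$ to be a general point of $C^\vee$, so that all other zeros of $D(b,u)$ are simple. Let $a\in\A_b$ be a nearby regular point. Then $a(\Delta)$ stays near a smooth point of $\{D=0\}$, so $\pi^{-1}(\Delta)$ is a disjoint union of $|W|/2$ double covers of $\Delta$, each with three branch points. Let $\{1,s_\alpha\}$ be the stabiliser of one of these one-holed tori. In it take the vanishing cycle $c$ and a dual class $c'$. They satisfy (1). Every irreducible factor of $D$ involves $y$, so every orbit of roots arises from some $C$. Parallel transport and the action of $W$ give (1) in general.

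For $x\in\HH_a$, the intersection number $x\cdot c\in\Lambda\otimes\Q$ is negated by $s_\alpha$, so $x\cdot c=k(x)\alpha^\vee$. Put
\begin{equation}\label{equeps}
\varepsilon(c)=\sum_{w\in W/\langle s_\alpha\rangle}w\alpha^\vee\otimes wc,
\end{equation}
and define $\varepsilon(c')$ similarly. The monodromy is the product of the Dehn twists in the disjoint loops $wc$, so it is $x\mapsto x\pm k(x)\varepsilon(c)$. Here $k(\varepsilon(c))=0$, while $\varepsilon(c)\cdot c'=\alpha^\vee$ and $k(\varepsilon(c'))=-1$. So it is a transvection.
\end{proof}

\begin{corollary}\label{corend}
Over a non-empty Zariski open subset of $\A^\reg$, every endomorphism of the variation $\HH$ is a rational scalar.
\end{corollary}
\begin{proof}
It commutes with a transvection, so it has a rational eigenvalue. The eigenspace is a subvariation, and Corollary \ref{corirred} applies.
\end{proof}

\section{Holomorphic vector fields}\label{secvf}

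Let $\M$ be as in (\ref{equgeneral}). For a holomorphic $1$-form $\mu$ on $\A$, the field $X_\mu$ extends to a derivation of the normal space $\M$. It annihilates the proper map $h$, so it is complete, and $e^{X_\mu}$ is an automorphism of $\M$. It acts on each regular fibre by a translation.

\begin{lemma}\label{lemext}
A holomorphic $1$-form $\mu$ on $\A^\reg$ extends to $\A$ if $h^*\mu$ extends to a big open subset of $\M$. Consequently, every holomorphic vector field on a big open subset which annihilates $h$ is of the form $X_\mu$, with $\mu$ holomorphic on $\A$.
\end{lemma}
\begin{proof}
Let $Y\subset\A$ be a prime divisor. Some divisorial component of $h^{-1}(Y)$ dominates $Y$. At its general point there are coordinates in which $h=(z_1^e,z_2,\dots,z_n)$ for some $e\ge1$. Write $\mu=\sum f_j\,dy_j$. Then $z_1^{e-1}h^*f_1$ and $h^*f_j$, for $j>1$, are holomorphic. The Laurent expansion in $y_1$ shows that all $f_j$ are holomorphic at the general point of $Y$. Hartogs' theorem finishes the first claim. If $X$ is vertical, it extends over $\M^\reg$, where $i_X\Omega$ is a pullback because the fibres are compact, connected and Lagrangian. This gives the second claim.
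\end{proof}

The next lemma is taken from \cite[\S4.3, \S5]{bar}.

\begin{lemma}\label{lemcomm}
Put $\mu^\sharp=\mathcal L_{\xi^\A}\mu-\mu$. Then $[\xi,X_\mu]=X_{\mu^\sharp}$ and $(e^{X_\mu})_*\xi=\xi+X_{\mu^\sharp}$. The map $\mu\mapsto\mu^\sharp$ is a bijection on the space of holomorphic $1$-forms on $\A$ with no component along $V$.
\end{lemma}
\begin{proof}
The first identity follows from $\mathcal L_\xi\Omega=\Omega$. The second follows by integration, since the fields $X_\mu$ commute. The forms in question involve only weights at least $2$, so $\nu\mapsto\int_0^1t^{-2}m_t^*\nu\,dt$ is an inverse.
\end{proof}

\begin{proposition}\label{propvf}
For almost simple $G$, every holomorphic vector field on a big open subset of $\M$ is $h^*(f)\xi+X_\mu$, with $f$ and $\mu$ holomorphic on $\A$. Those commuting with $\xi$ are the constant multiples of $\xi$.
\end{proposition}
\begin{proof}
By (M1) the field projects to a holomorphic vector field $Y$ on $\A$. Over $\A^\reg$ its local flow identifies fibres, so $Y$ is in the kernel of the derivative of the period map. By Proposition \ref{proptorelli}, $Y\wedge\xi^\A=0$. As $\xi^\A$ vanishes only at $0$, we get $Y=f\xi^\A$ with $f$ holomorphic. Now apply Lemmas \ref{lemext} and \ref{lemcomm}.
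\end{proof}

\section{Rigidity of the family of Prym varieties}\label{secrigid}

In this section all moduli spaces are basic.

\subsection{Recovering the curve and the root system}

For a subgroup $\Gamma_0\subseteq H^1(\Sigma,Z)$, let $L(\Gamma_0)\subset\HH$ be the local system of lattices $H_1(P_a/\Gamma_0,\Z)$. Scaling cameral curves gives isomorphisms $(m_t)_*:\HH_a\to\HH_{m_ta}$.

\begin{proposition}\label{proprigid}
Let $\chi:\A\to\A'$ be a $\C^*$-equivariant polynomial isomorphism. Let $F:\HH\to\chi^*\HH'$ be an isomorphism of variations over $\A^\reg\cap\chi^{-1}(\A'^{\,\reg})$ which carries some $L(\Gamma_0)$ onto some $L'(\Gamma_0')$. Then there are isomorphisms $\Sigma\cong\Sigma'$ and $G\cong G'$ under which $\chi=m_t$ and $F=(m_t)_*$ for some $t\in\C^*$.
\end{proposition}
\begin{proof}
We first show that $\chi$ is induced by an isomorphism $\Sigma\cong\Sigma'$ and a linear map $\gamma_0:\ft\to\ft'$ conjugating $W$ to $W'$. As $n=n'$, both or neither of the spaces are exceptional. If both are, $\chi$ is linear, and by Lemma \ref{lemvan} it matches up the quadric cones and their six tangent planes. It therefore identifies $\Sigma/\iota$ with $\Sigma'/\iota'$, together with the branch points, and the claim follows.

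Otherwise, homogeneity gives $\kappa=\kappa'$ and
\begin{equation*}
\chi(b,u)=(b',\,l(u)+f(b)),
\end{equation*}
where $b'$ depends only on $b$, and $l$ is linear and independent of $b$. Let $b$ be general. The affine isomorphism $\A_b\to\A'_{b'}$ sends each $C^\vee$ to a non-linear hypersurface with non-trivial local monodromy, by Lemma \ref{lemvan}. This must be the dual of a component of $C'_{b'}$. The same applies to $\chi^{-1}$. By biduality, the dual projective transformation sends $C_b$ onto $C'_{b'}$. It also sends vertex to vertex. Projecting from the vertices, we see that $l$ identifies the $\kappa$-canonical models of $\Sigma$ and $\Sigma'$. After identifying the curves and composing $\chi$ with a scaling, we may assume that $l$ is the identity.

The hyperplane $\{u(x)=y\}$ now goes to $\{u(x)=y+f(b)(x)\}$, so $C'_{b'}$ is the translate of $C_b$ by $f(b)$. Both curves are reduced and have monic equations. Hence $r=r'$ and, in the notation of (\ref{equll}),
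\begin{equation*}
\ell'(\chi(a)(x))=\ell(a(x)).
\end{equation*}
This holds for general $a$, and so for all $a\in\A$ and $x\in\Sigma$. Evaluation at $x$ is a linear surjection $\A\to\fc$, so it has connected fibres. Since $\ell'$ is finite, $\chi(a)(x)$ depends only on $a(x)$. Arguing also with $\chi^{-1}$, we get $\chi(a)(x)=\chi_x(a(x))$ for a graded isomorphism $\chi_x:\fc\to\fc'$ with $D'\circ\chi_x=D$.

The covers $p$ and $p'$ are branched to order exactly $2$ along $D=0$ and $D'=0$. So the normalised pullback of $p'$ by $\chi_x\circ p$ is an unramified cover of $\ft$, and $\chi_x$ lifts to a holomorphic map $\ft\to\ft'$. The lift is homogeneous of degree one, hence linear, and it conjugates $W$ to $W'$. By Schur's lemma only finitely many such linear maps respect the discriminant polynomials. So $\chi_x$ is independent of $x$, which proves the claim.

The map $\gamma_0$ gives isomorphisms $\gamma_0:S_a\to S'_{\chi(a)}$. Since the reflection representation is absolutely irreducible, some multiple of $\gamma_0$ maps $\Lambda\otimes\Q$ onto $\Lambda'\otimes\Q$. By Corollary \ref{corend},
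\begin{equation*}
F=\gamma\otimes(\gamma_0)_*
\end{equation*}
for some multiple $\gamma=t^{-1}\gamma_0$. It remains to see that $\gamma$ sends coroots to coroots. This is the step which distinguishes a group from its Langlands dual.

Take $c,c'$ as in Lemma \ref{lemvan}(1). Lemma \ref{lemprym} gives
\begin{equation*}
(\Lambda\otimes H_1(S_a,\Z))^W\subseteq L(\Gamma_0)_a\subseteq\Lambda\otimes H_1(S_a,\Z)+\Lambda\otimes\pi^!H_1(\Sigma,\Q).
\end{equation*}
As $\pi_*c=0$, it follows that $L(\Gamma_0)_a\cdot c\subseteq\Lambda\cap\Q\alpha^\vee=\Z\alpha^\vee$. Equality holds, because $\varepsilon(c')\cdot c=-\alpha^\vee$ in the notation of (\ref{equeps}). Apply the same argument on $S'_{\chi(a)}$ to the images of $c,c'$ and the reflection $s_{\alpha'}=\gamma s_\alpha\gamma^{-1}$. It gives $\gamma(\alpha^\vee)=\pm\alpha'^\vee$. So $\gamma$ is an isomorphism of coroot systems and comes from an isomorphism $G\cong G'$. Under this identification $\gamma_0$ is multiplication by $t$.
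\end{proof}

\subsection{Rational sections}

The next lemma belongs to the theory of rationally determined line bundles; compare \cite{cil,kp}. In the exceptional case $S_a$ is itself hyperelliptic. Indeed, it is the fibre product over $\PP^1$ of $\Sigma$ and the conic $y^2=a(\zeta)$. Let $j$ be its hyperelliptic involution and $H$ its pencil of degree $2$, so that $H^2\cong\pi^*K$.

\begin{lemma}\label{lemfranchetta}
Let $s$ be a rational section over $\A$ of the relative Picard scheme of the curves $S_a$. Then $s(a)\in\pi^*Pic(\Sigma)$. In the exceptional case, $s(a)$ lies in the group generated by $\pi^*Pic(\Sigma)$ and $H$.
\end{lemma}
\begin{proof}
Let $e$ be a general point of the total space of $\ft\otimes K$, lying over $x\in\Sigma$. Let $\A_e$ be the affine space of those $a$ with $e\in S_a$, and let $\mathcal S_e\to\A_e$ be the family of cameral curves. It has the section $e$, so $s$ is represented by a divisor on its generic fibre. Put $\Sigma^\circ=\Sigma\setminus\{x\}$ if $g\ge3$, and remove also the hyperelliptic conjugate $x'$ of $x$ if $g=2$. The bundles $K^{d_i}(-x)$ have no base points on $\Sigma^\circ$. So over $\Sigma^\circ$ the variety $\mathcal S_e$ is a bundle of affine spaces over $\ft\otimes K$, and its Picard group is $Pic(\Sigma^\circ)$. Modulo $\pi^*Pic(\Sigma)$, we can thus represent $s$ on the generic fibre by a divisor supported over $\Sigma\setminus\Sigma^\circ$.

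The points over $x$ are the $we$, $w\in W$. If $g=2$ and $r\ge2$, then $a_1(x')$ is a non-zero constant on $\A_e$ and the other $a_i(x')$ are unconstrained. The part of $\mathcal S_e$ over $x'$ is then an affine bundle over a smooth irreducible quadric $\{p_1={\rm const}\}$, and contributes only multiples of $\pi^*x'$. In the exceptional case the points over $x$ and $x'$ form an orbit of $W\times\langle j\rangle$. Let $\wt W$ be this group in the exceptional case, and $W$ otherwise. We have found integers $n_w$ with
\begin{equation}\label{equfr}
s(a)-\sum_{w\in\wt W}n_w[we]\in\pi^*Pic(\Sigma)
\end{equation}
for general $a\in\A_e$. For fixed $(n_w)$ this is a closed condition on $(a,e)$. The space of such pairs is irreducible and there are countably many choices of $(n_w)$. So one choice works for all general $a$ and all $e\in S_a$.

Fix $a$ and vary $e$. We find that $\sum n_ww$ acts as zero on $H_1(S_a,\C)/H_1(S_a,\C)^W$. By the Chevalley--Weil formula, a non-trivial irreducible representation of $W$ occurs in $H_1(S_a,\C)$ with multiplicity at least $2g-2>0$. If $\wt W=W$, it follows that $n_w$ is independent of $w$, and the sum in (\ref{equfr}) is a multiple of $\pi^*x$. In the exceptional case $s_\alpha$ and $j$ both act as $-1$ on the quotient. So $\sum n_ww$ lies in the ideal generated by $1+s_\alpha$ and $1+j$, and the sum is a combination of fibres of $\pi$ and members of $H$.
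\end{proof}

\begin{proposition}\label{propsections}
Let $f:\M(\Sigma,G,\delta)\dashrightarrow\M(\Sigma,G,\delta'')$ be a rational map over $\A$ commuting with the action of $P$. Then $\delta=\delta''$, and such maps form a finite group $\mathcal F$.
\begin{enumerate}
\item Outside the exceptional case, $\mathcal F=H^1(\Sigma,Z)$.
\item In the exceptional case with $\delta\ne0$, the group $\mathcal F$ is generated by $H^1(\Sigma,Z)$ and a geometric automorphism covering $\iota$, which is not in $H^1(\Sigma,Z)$.
\item In the exceptional case with $\delta=0$, suppose $f$ commutes with $\C^*$ and is a local biholomorphism into $\M^\sm$ at the point of a Hitchin section over $0$. Then $f\in H^1(\Sigma,Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Regard both spaces as moduli of $\wh G$-Higgs bundles, with the same determinant if $\delta=\delta''$. The difference $f(x)-x\in\wh P_a$ depends only on $a=h(x)$, so it is a rational section of $\wh P$. Outside the exceptional case, Lemmas \ref{lemfranchetta} and \ref{lemprym} show that it is given by a torsor under the centre $T$ of $\wh G$. Twisting by this torsor does not change the adjoint bundle, so $\delta=\delta''$. The determinant is then unchanged, so the torsor lies in the finite group $H^1(\Sigma,Z)$ and is independent of $a$.

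In the exceptional case $\wh G=GL_2$ and $\wh P_a=Pic(S_a)$. By Lemma \ref{lemfranchetta} the difference has even degree, so $\delta=\delta''$. Since $H^2\cong\pi^*K$, the subgroup $H^1(\Sigma,Z)$ has index at most $2$ in $\mathcal F$. A geometric automorphism covering $\iota$ acts trivially on $\A$ and is symplectic. It therefore commutes with the vertical flows and belongs to $\mathcal F$.

We now use the description of the $\C^*$-fixed points in \cite[\S7]{hit1}. For $\delta\neq0$, the Higgs field of a fixed point outside $\N$ vanishes at a single point of $\Sigma$, which can be arbitrary. Twisting does not move this point, whereas $\iota$ does. This proves (2). For $\delta=0$, the fixed locus consists of $\N$ and $16$ isolated points. The sets of points flowing to the latter as $t\to0$ are the $16$ Hitchin sections, which $H^1(\Sigma,Z)$ permutes simply transitively. A map as in (3) sends an isolated fixed point to another one, and so sends a Hitchin section to a Hitchin section. After twisting it preserves a section. Being a translation on the fibres, it is then the identity.
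\end{proof}

\section{Proof of the main theorems}\label{secproof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
{\em Step 1: the induced map of variations.} By (M1) there is a biholomorphism $\psi:\A\to\A'$ with $h'\circ\phi=\psi\circ h$. Put $\A^\circ=\A^\reg\cap\psi^{-1}(\A'^{\,\reg})$. The map $\phi$ extends over $h^{-1}(\A^\circ)$. Indeed, a ball minus a subset of codimension $2$ is simply connected, so locally $\phi$ lifts to the fibrewise universal cover of the target family of tori, and Hartogs' theorem applies. The same is true of $\phi^{-1}$. The first homology of the fibres thus gives an isomorphism of variations over $\A^\circ$,
\begin{equation*}
F:\HH_B\oplus\bigoplus_i\HH_i\longrightarrow\psi^*\Big(\HH_{B'}\oplus\bigoplus_i\HH'_i\Big),
\end{equation*}
which respects the lattices of $P/\Gamma$ and $P'/\Gamma'$. Here $\HH_B$ is constant. By Corollary \ref{corirred} the $\HH_i$ are irreducible and non-constant. They are pairwise non-isomorphic, as they depend on different variables. After renumbering, $F$ therefore sends $\HH_B$ to $\HH_{B'}$ and $\HH_i$ to $\HH_i'$.

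{\em Step 2: the form of $\psi$.} Fix $i$ and write $a=(a_i,z)$, where $z$ collects the other coordinates. Let $\psi_i$ be the $\A_i'$-component of $\psi$, and let $\xi_i,\xi'_i$ be the generators of the actions on $\A_i,\A_i'$. Let $\mathcal V_i$ be the module of holomorphic vector fields on $\A$ whose $\A_i$-component is a holomorphic multiple of $\xi_i$. By Proposition \ref{proptorelli} these are exactly the fields along which the periods of $\HH_i$ are constant. So $\psi_*\mathcal V_i=\mathcal V_i'$. The span of $\mathcal V_i$ drops rank exactly where $a_i=0$, so $\psi$ maps $\{a_i=0\}$ onto $\{a_i'=0\}$. For $w\in\mathcal V_i$ we have
\begin{equation*}
d\psi_i(w)=f_w\cdot\xi_i'\circ\psi_i
\end{equation*}
with $f_w$ holomorphic on $\A$. Apply this to the coordinate fields in $z$ and integrate along the segment from $(a_i,0)$ to $(a_i,z)$. We get $\psi_i(a)=m_{e^{u(a)}}\chi(a_i)$, where $u$ is holomorphic and $\chi=\psi_i(\cdot,0)$.

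We have $\chi(0)=0$, and $d\chi_0$ is invertible because $\psi$ induces an isomorphism of normal spaces along $\{a_i=0\}$. Also $d\chi(\xi_i)=f\cdot\xi_i'\circ\chi$ with $f$ holomorphic. Linearising at $0$ shows that the weights of $\A_i$ are $f(0)$ times those of $\A_i'$. The lowest weight is $2$ on both sides, so $f(0)=1$. We can therefore solve $\xi_i(v)=f-1$ with $v$ holomorphic on $\A_i$. Then $\chi_i=m_{e^{-v}}\chi$ is equivariant and has invertible derivative at $0$. As the weights are positive, it is a polynomial isomorphism. Thus, for holomorphic functions $u_i$,
\begin{equation}\label{equpsi}
\psi_i(a)=m_{e^{u_i(a)}}\chi_i(a_i).
\end{equation}

{\em Step 3: reduction to an isomorphism of torsors.} By (\ref{equpsi}) and scaling, $F$ gives an isomorphism $\HH_i\to\chi_i^*\HH_i'$. It is flat, hence independent of $z$. It carries $L(\Gamma\cap P_i)$ onto $L'(\Gamma'\cap P_i')$, so Proposition \ref{proprigid} applies and identifies $\Sigma_i,G_i$ with $\Sigma_i',G_i'$. Absorbing constants into the $u_i$, we may assume that $\chi_i$ and the induced map on $\HH_i$ are identities. Since $\Gamma\cap B=0$ and $\Gamma'\cap B'=0$, the map $F$ also identifies $B$ with $B'$. As $F$ respects the lattices of $P/\Gamma$ and $P'/\Gamma'$, these identifications take $\Gamma$ to $\Gamma'$.

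So there is a geometric isomorphism $\theta:\M''\to\M'$, where $\M''=\wt\M''/\Gamma$ is built from the same $B,\Sigma_i,G_i,\Gamma$ as $\M$, but from possibly different types $\delta_i''$. By (\ref{equpsi}), $\theta^{-1}\phi$ covers the same map of $\A$ as a rescaling $R$ of $\M''$. The map $\phi_1=R^{-1}\theta^{-1}\phi$ covers the identity, and over $\A^\reg$ it is an isomorphism of $P/\Gamma$-torsors.

The fibrewise lifts of $\phi_1$ to isomorphisms of $P$-torsors form a $\Gamma$-covering of $\A^\reg$. Its pullback to $\wt\M^\reg$ is also the pullback of $\wt\M''\to\M''$ by $\wt\M\to\M\dashrightarrow\M''$. It therefore extends over the preimage $\wt U$ of $U$. By Lemma \ref{lemcover} the covering is trivial. So $\phi_1$ lifts to a biholomorphism $\wt\phi$ from $\wt U$ onto a big open subset of $\wt\M''$, which commutes with $P$ over $\A^\reg$.

{\em Step 4: removing a vertical flow.} The map $\wt\phi$ translates the factor $B$ by some $s_B:\A^\reg\to B$. For an invariant $1$-form $\beta$ on $B$, we have $h^*s_B^*\beta=\wt\phi^*\beta-\beta$. By Lemma \ref{lemext} the closed form $s_B^*\beta$ extends to $\A$, where it is exact. So $s_B$ is the exponential of a holomorphic map $\A\to Lie(B)=V^*$. After composing $\wt\phi$ on the left with a vertical flow, we may assume $s_B=0$.

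Now $\wt\phi_*\xi-\xi$ is vertical and has no component along $B$. By Lemmas \ref{lemext} and \ref{lemcomm} it equals $X_{\mu^\sharp}$, for a form $\mu$ with no component along $V$. Replacing $\wt\phi$ by $e^{-X_\mu}\wt\phi$, we may assume that $\wt\phi$ commutes with $\C^*$.

It follows that $\wt\phi$ is algebraic. To see this, embed $\wt\M$ and $\wt\M''$ equivariantly as closed subvarieties of $\A\times\PP^N$. By Levi's extension theorem $\wt\phi$ is meromorphic on $\wt\M$. The closure of its graph is a $\C^*$-invariant analytic subset of $\A\times\PP^N\times\PP^N\subset\A\times\PP^{N'}$. The cone over it in $\A\times\C^{N'+1}$ is analytic and invariant under a linear $\C^*$-action with positive weights. As in Chow's theorem, it is cut out by polynomials.

{\em Step 5: conclusion.} For fixed regular $z$, the $i$th component of $\wt\phi$ is a rational map $f_i:\M_i\dashrightarrow\M_i''$ as in Proposition \ref{propsections}. Hence $\delta_i=\delta_i''$ and $\M''=\M$. Since $f_i$ lies in a finite group, it is independent of $z$. Thus $\wt\phi$ is the product of the $f_i$ and the identity of $T^*B$.

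Each $f_i$ is geometric. This is immediate from Proposition \ref{propsections} unless $\M_i$ is exceptional with $\delta_i=0$. In that case take a point of $\wt\M$ whose $i$th coordinate is an isolated fixed point and whose other coordinates are general. The group $\Gamma$ acts freely there, so the point lies over $\M^\rs\subseteq U$. Hence $f_i$ satisfies the hypothesis of Proposition \ref{propsections}(3).

We conclude that $\phi_1=e^{X_\mu}\theta_1$ for some $\mu$, where $\theta_1$ is geometric and acts by translations on the regular fibres. It commutes with $R$ and with $e^{X_\mu}$, so $\phi=(\theta\theta_1)\circ R\circ e^{X_\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsimple}]
Here $B=0$ and $k=1$, so a rescaling covers a bijection $a\mapsto m_{e^{u(a)}}a$. The closure of a non-zero orbit in $\A$ is parametrised bijectively by $\tau\in\C$, where $\tau=t^e$ and $e$ is the order of the stabiliser. On it the map is $\tau\mapsto\tau\exp(eu)$. An injective entire function is affine, so $u$ is constant on the orbit closure. Hence $u=u(0)$ and the rescaling is a scaling.

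Write $G,G'$ as quotients of their simply connected covers by $Z_0,Z_0'$. A geometric isomorphism of the covers descends exactly when it takes $H^1(\Sigma,Z_0)$ to $H^1(\Sigma',Z_0')$, that is, when $\rho(Z_0)=Z_0'$. So Theorem \ref{thmmain} gives the factorisation. It is unique: by Lemma \ref{lemcomm}, $e^{X_\mu}$ commutes with $\C^*$ only if $\mu=0$, and $m_t$ is symplectic only if $t=1$. Scalings and geometric automorphisms take each $X_\mu$ to a field of the same kind, so $Vert_0(\M)$ is normal.

By construction, $Geom(\M)$ is the image of an extension of $Aut(\Sigma)\times Out(G)_\delta$ by $H^1(\Sigma,Z(G))$. The latter group acts freely on regular fibres. Suppose an element over $(\sigma,\rho)$ acts trivially, so that it is trivial on $\A$. Outside the exceptional case, $\sigma$ acts by a scalar on $H^0(K^\kappa)$, so $\sigma=1$. Then $\rho$ is trivial on $\fc$, hence inner. In the exceptional case $\sigma\in\{1,\iota\}$ and $Out(G)=1$. By Proposition \ref{propsections}(2) and (3), some element over $\iota$ acts trivially if and only if $\delta=0$. This proves (\ref{equgeom}).
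\end{proof}

\begin{proof}[Proof of Corollary \ref{corbundles}]
By dimension, $(\Sigma',G')$ is not exceptional either. By (M4), an isomorphism $\N\to\N'$ identifies big open subsets of $\N^\rs$ and $\N'^{\,\rs}$, and its cotangent lift identifies big open subsets of $\M$ and $\M'$. The lift is symplectic and commutes with $\C^*$. By Theorem \ref{thmmain} and the preceding proof, it is geometric. Conversely, a geometric isomorphism is the cotangent lift of its restriction to $\N^\rs$, which gives uniqueness.
\end{proof}

\section{Automorphisms preserving further structure}\label{secsub}

From now on $G$ is almost simple.

\subsection{Parallel endomorphisms}

\begin{proposition}\label{propparallel}
The parallel endomorphisms of $T\M^\rs$ are the real linear combinations of $1,I,J,IJ$.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the algebra of parallel endomorphisms commuting with $I$. Every parallel endomorphism lies in $\mathcal C\oplus J\mathcal C$, so we must show that $\mathcal C=\C$. This is a finite-dimensional $C^*$-algebra on which $U(1)$ acts, necessarily by conjugation with a one-parameter unitary group. If $\mathcal C\ne\C$, it therefore contains a $U(1)$-invariant orthogonal projection $e\neq0,1$.

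For any such projection, $e\xi$ is a holomorphic vector field commuting with $\xi$. By Proposition \ref{propvf}, $e\xi$ equals $0$ or $\xi$. Replacing $e$ by $1-e$ if necessary, assume $e\xi=0$. Regard $\xi$ as a real vector field and let $S$ be its covariant derivative. As $I\xi$ is Hamiltonian for $\omega_I$, the field $\xi$ is a gradient and $S$ is symmetric. The identity $\mathcal L_\xi\omega_J=\omega_J$ reads
\begin{equation}\label{equjs}
JS+SJ=J.
\end{equation}
Differentiating $e\xi=0$ gives $eS=0$, hence $Se=0$. Now $e'=JeJ^{-1}$ is another $U(1)$-invariant projection in $\mathcal C$, and (\ref{equjs}) gives $Se'=e'$. This excludes $e'\xi=0$. So $(1-e')\xi=0$, whence $S(1-e')=0$ and $S=e'$. Then (\ref{equjs}) becomes $e+e'=1$.

Thus the tangent bundle is an orthogonal sum of two parallel subbundles exchanged by $J$. By the de Rham theorem, the curvature operator $R(x,y)$ vanishes when $x,y$ lie in different summands. When they lie in the same summand it kills the other one, and since it commutes with $J$ it again vanishes. So the metric is flat.

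By the Gauss equation, a compact complex submanifold with $c_1=0$ of a flat K\"ahler manifold is totally geodesic. The normal sequence of each regular Hitchin fibre therefore splits holomorphically. So the Kodaira--Spencer map vanishes, contradicting Proposition \ref{proptorelli}.
\end{proof}

\subsection{The subgroups}

\begin{proof}[Proof of Theorem \ref{thmsub}]
Geometric automorphisms preserve all the structures in question, so we need only consider $\phi=e^{X_\mu}\circ m_t$.

(1) Write $\M=\wt\M/\Gamma$ with $\wt\M$ basic. If $e^{X_\mu}$ is algebraic, it is translation by a rational section of $P/\Gamma$. Multiplication by $|\Gamma|$ turns this into a rational section of $P$, which has finite order by Proposition \ref{propsections}. So $e^{X_\mu}$ has finite order, and $\mu=0$.

(2) We have $\phi^*\Omega=m_t^*(\Omega+h^*d\mu)=t\Omega+h^*m_t^*d\mu$. As $\Omega$ is not a pullback, this equals $\Omega$ exactly when $t=1$ and $d\mu=0$.

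(3) If $\phi$ is an isometry, then $\phi_*(I\xi)$ and $I\xi$ are both Hamiltonian for $\omega_I$. Hence so is their difference $IX_{\mu^\sharp}$. As in \cite[\S6.2]{bar}, restrict to a regular fibre. There this field is translation invariant, and it vanishes at a maximum of its Hamiltonian. So $\mu^\sharp=0$ and $\mu=0$. The Riemannian volume form is a constant multiple of $\Omega^n\wedge\overline\Omega{}^n$, so $|t|=1$.

(4) The Levi-Civita connection is the unique torsion-free connection making $I$ and $J$ parallel, namely the Obata connection. If $\phi$ preserves $J$, then $\phi^*g_\M$ is therefore parallel, and by Proposition \ref{propparallel} it equals $c\,g_\M$ for a constant $c>0$. The regular fibres all have the same volume and $\phi$ permutes them, so $c=1$. By (3), $\phi=m_t$. It preserves $\Omega$, so $t=1$.
\end{proof}

\begin{remark}\label{remquat}
In the arXiv version of \cite{bar}, Theorem 1.4(3) includes the scalings $m_t$, $t>0$, among the automorphisms preserving $J$. They do not preserve $J$ for $t\ne1$. Otherwise $m_t^*\omega_J=t\omega_J$ would give $m_t^*\omega_I=t\omega_I$. This is impossible, as $m_t$ is isotopic to the identity and $[\omega_I]\neq0$.
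\end{remark}

\section{Anti-holomorphic maps and isometries}\label{secisom}

\begin{proof}[Proof of Theorem \ref{thmisom}]
In terms of a unitary connection $\nabla$ and the $1$-form $\Psi=\Phi+\Phi^*$, Hitchin's equations say that $\nabla+\Psi$ is flat and $d_\nabla{*\Psi}=0$. Neither these equations nor the metric depend on the orientation of $\Sigma$, while reversing the orientation changes the signs of $I$ and $\delta$. The Chevalley involution of $G$ changes the sign of $\delta$ back. We obtain an anti-holomorphic isomorphism
\begin{equation*}
\varsigma:\M(\Sigma,G,\delta)\to\M(\overline\Sigma,G,\delta)
\end{equation*}
which is an isometry of the regularly stable loci. By Theorem \ref{thmsimple}, $\M$ has an anti-holomorphic automorphism if and only if $\Sigma\cong\overline\Sigma$. In that case the composition of $\varsigma$ with a geometric isomorphism is an anti-holomorphic isometry of $\M^\rs$.

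Now let $\phi:\M^\rs\to\M'^{\,\rs}$ be any isometry, where $G'$ is also almost simple. By Proposition \ref{propparallel}, the parallel $2$-forms on either side are spanned by the three K\"ahler forms. The exact ones are the combinations of $\omega_J$ and $\omega_{IJ}$, because $\Omega=d(i_\xi\Omega)$ vanishes on the regular fibres and $\omega_I$ is K\"ahler on them. So $\phi^*$ preserves this plane and its orthogonal complement, which gives $\phi^*\omega_I'=\pm\omega_I$. Thus $\phi$ or its composition with $\varsigma$ is holomorphic. Theorem \ref{thmmain} extends that map to a biholomorphism of the whole moduli spaces. The remaining assertions follow from Theorems \ref{thmsimple} and \ref{thmsub}(3).
\end{proof}

\end{document}
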